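\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bss}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bmass}{\boldsymbol{m}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bvol}{\boldsymbol{\eta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\barea}{\boldsymbol{\varsigma}}
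\newcommand{\bomega}{\boldsymbol{\omega}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Canonical frames and their Noether charges in general teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frames with a vanishing gravitational energy-momentum current are constructed in the general teleparallel equivalent of General Relativity, without any assumption of symmetry. They exist on every compact region of an analytic vacuum or dust spacetime with open spatial sections, and locally for all other analytic sources. The main result is that their Noether charges in vacuum can be prescribed at will, subject only to the Gauss law, so that the vanishing of the current does not determine the energy.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger noticed in 1918 that Einstein's gravitational energy-momentum vanishes throughout the Schwarzschild field in suitable Cartesian coordinates \cite{Schroedinger}. What was meant as an objection has since been turned into a principle. The same cancellation occurs for the vacuum Kerr-Schild metrics \cite{Gurses}, and Cooperstock conjectured that energy resides only where there is matter \cite{Cooperstock}. In the teleparallel formulations of General Relativity the gravitational current $\bt_a$ is a tensor, but both it and the associated charges depend on the choice of a flat connection \cite{Emtsova}. A principle for making that choice is therefore needed.

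Beltr\'an Jim\'enez, Heisenberg and Koivisto proposed to use a {\it canonical frame}, defined by $\bt_a=0$ \cite{Canonical}. Beltr\'an Jim\'enez and Koivisto then showed that the flux $\oint\bss_a$ of the gravitational excitation is the Noether charge of translations, and concluded that the condition $\bt_a=0$ removes its ambiguity \cite{Noether} (see also \cite{Energy}). The programme is now pursued, under the name General Parallel Relativity, in the general teleparallel geometry \cite{Quadratic}, where the flat connection may have both torsion and non-metricity. Canonical frames have been obtained for the Friedmann models \cite{Cosmology,Currents}, for static charged black holes \cite{Hamiltonian} and for plane-fronted waves \cite{QCD}. It has been asserted that the frame and its charges are determined for an arbitrary metric \cite{Currents}.

However, $\bt_a=0$ is a system of sixteen non-linear partial differential equations. As far as we know, it has been solved only for metrics that are symmetric or of a special algebraic form, and the conservation laws of Ref.~\cite{QCD} are stated conditionally on the existence of a solution. Nor are we aware of a proof that two canonical frames give the same charges.

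This letter addresses both questions. We prove that canonical frames exist on every compact region of an analytic vacuum or dust spacetime with open spatial sections, however large the region and however strong the field. For arbitrary analytic matter they exist near every event at which the source is non-zero. The same construction shows that {\it the charges are not unique}. An observer who fixes the frame at one event can still assign any energy and any momentum to a black hole, and any positive energy to a regular ball of dust. The ambiguity survives staticity, spherical symmetry and the requirement that the frame tend to a Cartesian one at infinity.

Section \ref{currents} recalls the currents and derives their exact response to a shift of the time leg of the frame. In section \ref{frames} we use a large shift to make the evolution of the canonical frame slow, and treat in turn vacuum and dust, general matter, and the Schwarzschild solution. Section \ref{conclusion} lists what remains open. The convergence argument is given in appendix \ref{convergence}.

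\section{Currents in general teleparallel gravity}
\label{currents}

The signature is $(-,+,+,+)$ and $8\pi G=1$. A frame $e_a$, with the dual coframe $\btheta^a$, defines the flat connection for which it is parallel. The frame need not be orthonormal or holonomic. The indices $a,b,c,d$ run over $0,\dots,3$ and are moved with $g_{ab}=g(e_a,e_b)$, whilst $i,j,k,l,m$ run over $1,2,3$ and $\epsilon_{ijk}$ is the permutation symbol. A ring marks Levi-Civita quantities. The difference between the two connections is the 1-form $\bN^a{}_b$ defined by $\mathring\nabla e_b=\bN^a{}_b\,e_a$. We write $\bvol$ for the volume form, $\bvol_a=e_a\lrcorner\bvol$, $\bvol_{ab}=e_b\lrcorner\bvol_a$ and $\bvol_{abc}=e_c\lrcorner\bvol_{ab}$.

The Lagrangian of the general teleparallel equivalent \cite{Quadratic} is $\bL=-\tfrac12\bN^a{}_c\wedge\bN^{cb}\wedge\bvol_{ab}$. With the torsion $\bT^a=\dd\btheta^a$, the excitation and the gravitational current of Ref.~\cite{Noether} are
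\begin{subequations}
\label{st}
\begin{align}
\bss_a&=\frac{\partial\bL}{\partial\bT^a}=\tfrac12\bN^{bc}\wedge\bvol_{abc}\,,\label{s}\\
\bt_a&=-\frac{\partial\bL}{\partial\btheta^a}=\bN^b{}_a\wedge\bss_b+\tfrac12\bN^b{}_d\wedge\bN^{dc}\wedge\bvol_{abc}\,.\label{t}
\end{align}
\end{subequations}
These are the Nester-Witten and the Sparling forms, pulled back from the bundle of linear frames \cite{Frauendiener,Szabados}. Differentiating (\ref{s}) with $\mathring{\mathbf D}\bN^a{}_b=\mathring\bR^a{}_b+\bN^a{}_c\wedge\bN^c{}_b$ and $\mathring{\mathbf D}\bvol_{abc}=0$ gives Sparling's identity,
\be\label{sparling}
\dd\bss_a=\bt_a+\bJ_a\,,\qquad \bJ_a=\tfrac12\mathring\bR^{bc}\wedge\bvol_{abc}=-\mathring G^b{}_a\bvol_b\,.
\ee
By Einstein's equations $\bJ_a$ is the matter current, and the Bianchi identity reads $\dd\bJ_a=\bN^b{}_a\wedge\bJ_b$. A frame is thus canonical precisely when $\dd\bss_a=\bJ_a$. The Noether charges of a closed 2-surface are $P_a=\oint\bss_a$, with the sign chosen so that $P_0$ is the energy.

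A constant linear transformation of the frame preserves the flat connection and the condition $\bt_a=0$, but it mixes the $P_a$. To exclude this trivial freedom, we shall compare only frames that agree at a given event or at infinity.

The distortion $\bN=\mathring\nabla e_a\otimes\btheta^a$ is a tensor, and $\bss_a=\bss[e_a]$, where $\bss[\xi]=\tfrac12\bN^{bc}\wedge\bvol(\xi,e_b,e_c,\cdot)$ is linear in $\xi$ and in the antisymmetric part $\bN^{[bc]}$. Take a frame $\hat e_a$ with $\hat e_0=fn$, where $n$ is a unit timelike vector, $f>0$, and the $\hat e_j$ are orthogonal to $n$. Multiplying $\hat e_0$ by one function and all the $\hat e_j$ by another adds a symmetric term to $\hat\bN$, and so leaves $\hat\bss[\xi]$ unchanged. Now shift the time leg by three arbitrary functions $w^j$,
\be\label{shift}
e_0=fn+w^j\hat e_j\,,\qquad e_j=\hat e_j\,.
\ee
The flat cosmological frame of Refs.~\cite{Cosmology,Currents} is of this type, with $w^j$ proportional to the comoving coordinates. The covector $\btheta^0=-n^\flat/f$ is unaffected by the shift, and $\bN=\hat\bN+\dd w^i\,\hat e_i\otimes\btheta^0$. Therefore
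\be
\bss[\xi]=\hat\bss[\xi]-\frac{1}{2f}\,\dd w^i\wedge\bvol(\xi,\hat e_i,n,\cdot)\,.
\ee
The last term vanishes for $\xi=n$. Evaluating it for $\xi=\hat e_j$ we obtain the exact formulas
\begin{subequations}
\label{shifted}
\begin{align}
&\bss_j=\hat\bss_j-\epsilon_{jik}\,\dd w^i\wedge\bTheta^k\,,\qquad \bss_0=\hat\bss_0+w^j\bss_j\,,\label{shifteds}\\
&\bTheta^k=\frac{V}{2f}\,\hat\btheta^k\,,\qquad V=\bvol(n,\hat e_1,\hat e_2,\hat e_3)\,.\label{Theta}
\end{align}
\end{subequations}
Since $\bTheta^1\wedge\bTheta^2\wedge\bTheta^3=V^2(2f)^{-3}\,n\lrcorner\bvol$, any three positively oriented 1-forms $\bTheta^k$ that annihilate $n$ determine $V>0$, and hence the triad $\hat e_j$, analytically. We may thus use the $\bTheta^k$ as variables. The point of (\ref{shifted}) is that, in these variables, the terms containing the shift do not involve the metric.

\section{Canonical frames}
\label{frames}

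Two algebraic facts will be used repeatedly. Given spatial coordinates $x^i$, put $\barea_m=\partial_m\lrcorner\dd^3x$. For any 1-forms $\boldsymbol Y^k=Y^k{}_l\dd x^l$ we have
\be\label{iso}
-\epsilon_{jik}\,\dd x^i\wedge\boldsymbol Y^k=\left(Y^m{}_j-\delta^m_jY^l{}_l\right)\barea_m\,,
\ee
so this is a linear bijection from triples of spatial 1-forms to triples of spatial 2-forms. The same is true with any spatial coframe in place of $\dd x^i$. Secondly, the matrix $C$ of a cyclic permutation of three objects satisfies
\be\label{C}
\det C=1\,,\qquad \operatorname{tr}C=\operatorname{tr}C^2=0\,.
\ee

\subsection{Vacuum and dust}

Let the spacetime be $\mathbb R\times\Sigma$, where $\Sigma$ is a connected, orientable, non-compact analytic 3-manifold. Let the metric be analytic and the lines $\mathbb R\times\{p\}$ timelike, with parameter $\tau$ and unit tangent $n$. We assume $\mathring G_{\mu\nu}=\rho\,n_\mu n_\nu$, which includes the vacuum $\rho=0$. The mass current $\bmass=\rho\,n\lrcorner\bvol$ is closed by the Bianchi identity. Choose any positive analytic function $f$ with $\rho\,n(f)=0$. Then $f\bmass$ is closed and is annihilated by $n$, so it is the pull-back of a 3-form on $\Sigma$. We identify forms on $\Sigma$ with their pull-backs. In every frame of the type (\ref{shift}),
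\be\label{dust}
\bJ_0=f\bmass\,,\qquad\bJ_j=0\,.
\ee

\begin{theorem}\label{main}
Let $\bsigma_a$ be any analytic 2-forms on $\Sigma$ with $\dd\bsigma_0=f\bmass$ and $\dd\bsigma_j=0$. Let $K$ be a compact subset of the spacetime, $o\in K$ an event, and $b_j$ a basis of the vectors orthogonal to $n$ at $o$. Then on a neighbourhood of $K$ there is a smooth frame such that
\be
\bt_a=0\,,\qquad \bss_a-\bsigma_a\ \text{is exact}\,,\qquad \btheta^0=-n^\flat/f\,,
\ee
and $e_0=fn$, $e_j=b_j$ at $o$. In particular, $P_a=\oint\bsigma_a$ for every closed 2-surface in $K$.
\end{theorem}

The proof has four steps.

{\it The equations.} Every open orientable 3-manifold can be immersed in $\mathbb R^3$ \cite{Whitehead}. The immersion $x^i$ can be taken analytic, because immersions are open and analytic maps are dense in the strong $C^1$ topology \cite{Hirsch}. We arrange that $x^i(o)=0$ and that $n\lrcorner\bvol$ is a positive multiple of $\dd^3x$. After a translation of $\tau$ we have $K\subset(1,\tau_1)\times\Sigma_0$, with $\Sigma_0\subset\Sigma$ open and relatively compact. Fix a smooth function $\chi(\tau)$ with $\chi(0)=0$ and $\chi=1$ for $\tau\geq1$.

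The unknowns are twelve functions $u=(v^i,\Theta^k{}_l)$ on $[0,\tau_1]\times\Sigma_0$. The forms $\bTheta^k=\Theta^k{}_l\dd x^l$ determine the frame $\hat e_a=(fn,\hat e_j)$ through (\ref{Theta}), and hence its excitation $\hat\bss_a$. For a small constant $\lambda$ define
\be\label{S}
\bS_j=\lambda\chi\,\hat\bss_j-\epsilon_{jik}\,\dd v^i\wedge\bTheta^k\,,\qquad \bS_0=\lambda^2\chi\,\hat\bss_0+v^j\bS_j\,.
\ee
For $\tau\geq1$ and $\lambda\neq0$, comparison with (\ref{shifteds}) shows that $\bS_j=\lambda\bss_j$ and $\bS_0=\lambda^2\bss_0$ for the frame with the shift $w^j=v^j/\lambda$. The interval $0\leq\tau<1$ is auxiliary, and its purpose is to make the initial constraints solvable explicitly. Introduce the 3-forms
\begin{subequations}
\label{A}
\begin{align}
\bA_j&=\dd\bS_j=\epsilon_{jik}\,\dd v^i\wedge\dd\bTheta^k+\lambda\,\dd(\chi\hat\bss_j)\,,\\
\bA_0&=\dd\bS_0-\lambda^2f\bmass-v^j\bA_j=\dd v^j\wedge\bS_j+\lambda^2\dd(\chi\hat\bss_0)-\lambda^2f\bmass\,.
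\end{align}
\end{subequations}
We want to solve $\bA_a=0$. Identically,
\be\label{dA}
\dd\bA_j=0\,,\qquad\dd\bA_0=-\dd v^j\wedge\bA_j\,.
\ee

{\it The evolution.} Consider the twelve equations $\partial_\tau\lrcorner\bA_a=0$. By (\ref{st}) and (\ref{sparling}), $\dd\hat\bss_a$ contains no second derivatives of $u$. In fact the derivatives of $u$ enter (\ref{A}) only through exterior products of the 1-forms $\dd u$. Since $\dd\tau$ can occur only once in such a product, the equations are affine in $\dot u=\partial_\tau u$. At $\lambda=0$ they reduce to
\be\label{leading}
\epsilon_{jik}\left(\dot v^i\,\bar\dd\bTheta^k-\bar\dd v^i\wedge\dot\bTheta^k\right)=0\,,\qquad 2\dot v^j\bbeta_j=0\,,
\ee
where $\bar\dd$ is the spatial exterior derivative and $\bbeta_j=-\epsilon_{jik}\bar\dd v^i\wedge\bTheta^k$. Take as the reference configuration
\be\label{reference}
v^i=x^i\,,\qquad\Theta^k{}_l=C^k{}_l\,.
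\ee
By (\ref{iso}) and (\ref{C}) it has $\bbeta_j=C^m{}_j\barea_m$, and these three forms are independent. The second equation in (\ref{leading}) then gives $\dot v^j=0$, and by (\ref{iso}) the first gives $\dot\bTheta^k=0$. So at $\lambda=0$ the system is homogeneous in $\dot u$, with an invertible matrix at (\ref{reference}). For small $\lambda$, and $(u,\partial_iu)$ close to the reference values, it is therefore equivalent to
\be\label{slow}
\dot u=\lambda\,\Phi(\tau,x,u,\partial_iu,\lambda)\,.
\ee
The function $\Phi$ is built from $\chi$, $\dot\chi$ and analytic functions. Hence it is smooth in $\tau$ and analytic in its other arguments, uniformly for $\tau\in[0,\tau_1]$. The overall factor $\lambda$ is what allows a solution for the whole interval.

{\it The initial data.} On the slice $\tau=0$ we set $v^i=x^i$, and use the bijection (\ref{iso}) to define $\bTheta^k$ by
\be\label{data}
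\bbeta_j=C^m{}_j\barea_m+\lambda\bsigma_j+\tfrac12\dd(\partial_j\lrcorner\bgamma)\,,\qquad\bgamma=\lambda x^k\bsigma_k-\lambda^2\bsigma_0\,.
\ee
These data are analytic and reduce to (\ref{reference}) at $\lambda=0$. Because $\chi(0)=0$, the forms $\bS_j$ and $\bS_0$ pull back to $\bbeta_j$ and $x^j\bbeta_j$ on the slice. Using $\dd x^j\wedge(\partial_j\lrcorner\bgamma)=2\bgamma$ we find
\be
x^j\bbeta_j=x^jC^m{}_j\barea_m+\lambda^2\bsigma_0+\tfrac12\dd\left(x^j\partial_j\lrcorner\bgamma\right)\,.
\ee
The forms $C^m{}_j\barea_m$ and $x^jC^m{}_j\barea_m$ are pull-backs of closed forms on $\mathbb R^3$, the latter because $\operatorname{tr}C=0$. They are therefore exact. It follows that
\be\label{exact}
\bS_j-\lambda\bsigma_j\quad\text{and}\quad\bS_0-\lambda^2\bsigma_0\quad\text{are exact}
\ee
on the initial slice. In particular, the pull-backs of the $\bA_a$ vanish there.

By appendix \ref{convergence}, equation (\ref{slow}) with these data has a smooth solution on all of $[0,\tau_1]\times\Sigma_0$ when $\lambda$ is small enough. It is analytic in $\lambda$ and stays within $O(\lambda)$ of (\ref{reference}), so that $\det\Theta>0$. Cartan's formula, together with $\partial_\tau\lrcorner\bA_j=0$ and (\ref{dA}), gives $\mathcal L_{\partial_\tau}\bA_j=0$. Thus $\bA_j=0$ everywhere. Then $\dd\bA_0=0$, and the same argument gives $\bA_0=0$. The forms in (\ref{exact}) are now closed on $[0,\tau_1]\times\Sigma_0$ and exact on one slice, hence exact. For $\tau>1$ and $\lambda\neq0$ this says that $\bss_a-\bsigma_a$ is exact. So $\dd\bss_a=\bJ_a$ by (\ref{dust}), and $\bt_a=0$ by (\ref{sparling}).

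{\it The normalisation.} Run the construction with the forms $\bsigma'_j=\bsigma_kB^k{}_j$ and $\bsigma'_0=\bsigma_0+c^k\bsigma_k$, where $B$ and $c$ are constant parameters. At $o$ the resulting frame has the form
\be
e'_j=b_k\tilde B^k{}_j\,,\qquad e'_0=fn+\tilde c^kb_k\,,\qquad \tilde c^k=\tilde B^k{}_j\,v^j(o)/\lambda\,,
\ee
where $\tilde B$ is an analytic function of $\Theta(o)$. Since $x^j(o)=0$, the quotient $v^j(o)/\lambda$ is the time integral of the $v^j$-component of $\Phi$ along the line through $o$. Thus $(\tilde B,\tilde c)$ is analytic in $(\lambda,B,c)$, including at $\lambda=0$. At $\lambda=0$ the solution is (\ref{reference}), so $(\tilde B,\tilde c)$ takes a value $(B_*,c_*)$ that is independent of $(B,c)$, with $B_*$ invertible. By the implicit function theorem, the equation $(\tilde B,\tilde c)=(B,c)$ has a solution near $(B_*,c_*)$ for every small $\lambda$. For this solution, with $\lambda\neq0$, define $e_a$ by the constant transformation $e'_j=e_kB^k{}_j$, $e'_0=e_0+c^ke_k$. This frame is canonical, has the same $\btheta^0$, takes the required values at $o$, and makes $\bss_a-\bsigma_a$ exact. The proof is complete.

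The hypotheses hold for every analytic, globally hyperbolic vacuum spacetime with an orientable non-compact Cauchy surface. Such a spacetime is smoothly a product with timelike lines \cite{Bernal}, and a close analytic approximation of the product map \cite{Hirsch} retains this property. If the Cauchy surface is compact, the theorem applies after one of the lines is removed. The forms $\bsigma_a$ are also always available, since analytic forms compute the de Rham cohomology \cite{Cartan,Grauert} and $H^3(\Sigma)=0$. Each $\bsigma_a$ can moreover be changed by a representative of any class in $H^2(\Sigma)$.

In vacuum, then, the charges are restricted only by the fact that homologous surfaces have equal fluxes. On any compact region of the Kerr exterior, for instance, a sphere that surrounds the hole can be given any four charges, and all these frames agree at $o$. Both $n$ and $f$ are at our disposal in vacuum, which amounts to four functions of four variables. This freedom reflects the identity $\dd\bt_a=0$ among the sixteen equations.

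Regularity in the interior does not restore uniqueness. Let $D$ be a ball of dust with $\rho>0$, as in a Friedmann model, and normalise $f(o)=1$. Then
\be
P_0=\oint_{\partial D}\bss_0=\int_Df\bmass\,.
\ee
The positive function $f$ on $\Sigma$ is otherwise arbitrary, so $P_0$ can be any positive number. The Misner-Sharp mass obtained in Ref.~\cite{Currents} belongs to one canonical frame among many.

\subsection{General matter}

For other sources we have a local result. A cosmological constant is counted here as a source.

\begin{theorem}\label{local}
Let the metric be analytic and let $\mathring G_{\mu\nu}\neq0$ at an event $o$. Then every basis at $o$ extends to an analytic canonical frame on a neighbourhood of $o$.
\end{theorem}

The timelike vectors form an open set, so there is a unit timelike $n$ at $o$ with $\mathring G(n,n)\neq0$. Choose coordinates $(\tau,x^i)$ that are orthonormal at $o$, with $\tau(o)=0$ and $\partial_\tau=n$ there. By the constant linear freedom it suffices to treat the case in which $e_a$ is the coordinate basis at $o$. We impose on the sixteen components of the frame the sixteen equations
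\be\label{sixteen}
\partial_\tau\lrcorner\bt_a=0\,,\qquad \bN^b{}_a\wedge\bJ_b=0\,.
\ee
They are of first order and affine in the time derivatives. At $o$ write $\bN=X\dd\tau+\bar\bN$, and choose the spatial derivatives of the frame so that the only non-zero components of $\bar\bN$ are $\bar\bN^i{}_0=\bkappa^i=C^i{}_l\dd x^l$. Then $\bar\bN\wedge\bar\bN=0$. The pull-backs of (\ref{st}) to the slice $\tau=0$ are, at $o$,
\be\label{jet}
\bar\bss_0=0\,,\qquad\bar\bss_j=-\tfrac12\epsilon_{jik}\bkappa^i\wedge\dd x^k=\tfrac12C^m{}_j\barea_m\,,\qquad
\bar\bt_j=0\,,\qquad\bar\bt_0=\bkappa^j\wedge\bar\bss_j=\tfrac12\operatorname{tr}C^2\,\dd^3x=0\,.
\ee

We claim that (\ref{sixteen}) can be solved for $X$. From (\ref{t}), the part of $\partial_\tau\lrcorner\bt_a$ that is linear in $X$ is the pull-back of
\be
X^b{}_a\bar\bss_b-\tfrac12X^{cd}\,\bar\bN^b{}_a\wedge\bvol_{bcd}+\tfrac12[X,\bar\bN]^{bc}\wedge\bvol_{abc}\,.
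\ee
On the slice $\bvol_{0ij}=\epsilon_{ijk}\dd x^k$ and $\bvol_{ijk}=0$. For $a=0$ the terms in $X^0{}_k$ cancel, leaving $2X^j{}_0\bar\bss_j$. For $a=m$ we obtain
\be
-\tfrac12\left[X^i{}_m\epsilon_{ikl}+X^i{}_k\epsilon_{mil}-X^0{}_0\epsilon_{mkl}\right]\bkappa^k\wedge\dd x^l
=-\tfrac12\epsilon_{mkj}\,\bkappa^k\wedge\left[\left(X^i{}_i-X^0{}_0\right)\delta^j_l-X^j{}_l\right]\dd x^l\,.
\ee
By (\ref{jet}) and (\ref{iso}), these twelve expressions vanish only if $X^j{}_0=0$, $X^j{}_l=y\delta^j_l$ and $X^0{}_0=2y$ for some number $y$. The linear part of the remaining four equations is $-\mathring G^0{}_bX^b{}_a\bvol$. Since $\mathring G^0{}_0\neq0$, its vanishing for $a=0$ gives $y=0$, and its vanishing for $a=l$ then gives $X^0{}_l=0$. The $16\times16$ matrix multiplying $X$ is therefore invertible.

Next we solve the four constraints $\bar\bt_a=0$ on the slice. They are affine in $\bN(\partial_3)$. At $o$ its coefficient is the same as that of $X$ in the $\dd x^1\wedge\dd x^2$ component of $\partial_\tau\lrcorner\bt_a$, and so has rank four. Hence the constraints can be solved for the $x^3$-derivatives of four components of the frame. Prescribe the other twelve components, and the values of these four on the coordinate plane $x^3=x^3(o)$, to be the affine functions given by our chosen derivatives at $o$. The Cauchy-Kovalevskaya theorem \cite{John} yields an analytic solution of the constraints. By (\ref{jet}) it has the chosen derivatives at $o$.

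A second application of the same theorem solves (\ref{sixteen}) with these initial data. By (\ref{sparling}) and the Bianchi identity, $\dd\bt_a=-\bN^b{}_a\wedge\bJ_b=0$. Together with $\partial_\tau\lrcorner\bt_a=0$ this gives $\mathcal L_{\partial_\tau}\bt_a=0$. Since $\bt_a$ vanishes initially, it vanishes identically, which proves the theorem.

\subsection{Schwarzschild}

One may hope that symmetry and a boundary condition at infinity select the charges. An explicit example shows that mere convergence to a Cartesian frame is not enough. Consider $g=-F\dd t^2+\dd r^2/F+r^2\dd\Omega^2$ for $r>2GM$, with $F=1-2GM/r$. In the Cartesian coordinates $x^j=r\hat x^j$ we have $\sqrt{-g}=1$. The coordinate frame has $\bN_{[bc]}=\partial_{[c}g_{b]d}\dd x^d$. In the static orthonormal coframe $(\boldsymbol E^0,\boldsymbol E^r,\boldsymbol E^A)$, where $A$ is angular, the non-zero components of this tensor are
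\be
\bN^{[0r]}=q\boldsymbol E^0\,,\qquad\bN^{[rA]}=q\boldsymbol E^A\,,\qquad q=\frac{GM}{r^2\sqrt F}\,.
\ee
Hence $\bss[\partial_j]=0$ and $\bss[\partial_t]=2GM\bomega$, where $\bomega=\tfrac12\epsilon_{jik}\hat x^j\dd\hat x^i\wedge\dd\hat x^k$ is the area form of the unit sphere. This is Schr\"odinger's frame, and it has $P_0=M$.

Now take $\hat e_0=\partial_t$ and $\hat e_j=\sqrt F\partial_j$. The rescaling does not change $\bss[\xi]$. It gives $f=\sqrt F$, $V=F$ and $\bTheta^k=\tfrac12\dd x^k$. For a radial shift $w^j=w(r)\hat x^j$, the formulas (\ref{shifteds}) become
\be
\bss_j=-\tfrac12\epsilon_{jik}\,\dd w^i\wedge\dd x^k\,,\qquad\bss_0=\left(2GM-rw^2\right)\bomega\,.
\ee
The $\bss_j$ are exact, and $\bss_0$ is closed whenever $rw^2$ is constant. Therefore, for every $E\leq M$, the frame
\be\label{family}
e_0=\partial_t+\sqrt{\frac{2G(M-E)}{r}}\,\sqrt F\,\partial_r\,,\qquad e_j=\sqrt F\,\partial_j
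\ee
is canonical on the whole exterior, and its charges on every sphere are
\be
P_0=E\,,\qquad P_j=0\,.
\ee
All these frames are static and spherically symmetric, and all tend to the same Cartesian frame at infinity. Their energies include zero and every negative value.

The decay $r^{-1/2}$ in (\ref{family}) is the critical rate known from the coordinate dependence of the ADM energy \cite{Denisov,Bartnik,Chrusciel}, and the usual argument shows that it cannot be improved here. Suppose that $Z^\mu{}_a=e_a{}^\mu-\delta^\mu_a$ and the deviation of the metric from the Minkowski one are $O(r^{-\alpha})$, with first derivatives $O(r^{-\alpha-1})$, for some $\alpha>1/2$. Then (\ref{s}) differs from the excitation of the coordinate frame by the exact form $\tfrac12\dd(Z^{bc}\epsilon_{abcd}\dd x^d)$ and by terms $O(r^{-2\alpha-1})$. The excitation of the coordinate frame is von Freud's superpotential, so the charges at infinity are the ADM ones whenever those exist. This holds whether or not $\bt_a$ vanishes.

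The same observation limits any extension of theorem \ref{main} to infinite regions. If a canonical frame is regular on a vacuum slice $\mathbb R^3$, then $P_a=0$ on every sphere by Stokes' theorem. Vacuum data on $\mathbb R^3$ with positive ADM energy, such as Brill waves \cite{Brill}, therefore admit no canonical frame that is regular everywhere and decays with $\alpha>1/2$.

\section{Conclusion}
\label{conclusion}

We have shown that canonical frames exist in general teleparallel gravity far beyond the known special solutions. For analytic vacuum and dust spacetimes with open spatial sections they exist on every compact region, and they are given by convergent series whose terms are obtained by quadratures. For other analytic sources they exist near every event at which the source is non-zero. The four conserved matter currents of General Parallel Relativity are thus available in spacetimes without any symmetry.

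The identification of $\oint\bss_a$ as a Noether charge \cite{Noether} is unaffected by our results. What fails in the general teleparallel geometry is the further claim that $\bt_a=0$ fixes its value. In vacuum every assignment of charges that obeys the Gauss law is realised by a canonical frame, even with the frame fixed at the observer. A definite energy requires additional input, such as the decay condition $\alpha>1/2$, and that condition fixes the total energy by itself.

Some questions remain open. The existence proofs use analyticity, and for matter with pressure they are only local. In theorem \ref{main} the covector $\btheta^0$ is timelike everywhere, but $e_0$ need not be timelike away from $o$, just as the cosmological $e_0$ of Ref.~\cite{Currents} becomes spacelike beyond the Hubble radius. Finally, our frames have in general both torsion and non-metricity, and we make no claim about the metric and the symmetric teleparallel geometries, in which the same sixteen equations must be solved with only six or four functions.

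\appendix

\section{Convergence of the expansion}
\label{convergence}

We need a version of the Cauchy-Kovalevskaya theorem in which the time interval is fixed and the right-hand side is small. It follows from the classical method of majorants \cite{John}.

In (\ref{slow}), subtract the initial data from $u$. Let $y$ denote the coordinates $x^i$ together with the parameters $(B,c)$, measured from an arbitrary base point. The problem takes the form
\be\label{problem}
\dot u=\lambda\,\Phi(\tau,y,u,\partial_iu,\lambda)\,,\qquad u|_{\tau=0}=0\,.
\ee
Here $\Phi$ is smooth in $\tau\in[0,\tau_1]$. In its other arguments it is holomorphic and bounded on a polydisc about the origin, which by compactness can be chosen independently of $\tau$.

Write $u=\sum_{k\geq1}\sum_Iu_{Ik}(\tau)\,y^I\lambda^k$, where $I$ is a multi-index. Equation (\ref{problem}) expresses $u_{Ik}(\tau)$ as the integral from $0$ to $\tau$ of a polynomial with non-negative coefficients. The arguments of this polynomial are the Taylor coefficients of $\Phi$ and the $u_{I'k'}$ with $k'<k$. The formal solution therefore exists and is unique.

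By Cauchy's estimates, the Taylor coefficients of $\Phi$ are bounded in modulus, for all $\tau$, by those of a convergent series $\Phi^*(y,u,\partial_iu,\lambda)$ that has non-negative coefficients and does not depend on $\tau$. The Cauchy-Kovalevskaya theorem gives a solution $u^*(z,y,\lambda)$ of
\be
\partial_zu^*=\Phi^*(y,u^*,\partial_iu^*,\lambda)\,,\qquad u^*|_{z=0}=0\,,
\ee
which is holomorphic near the origin and has non-negative Taylor coefficients. The function $u^*(\lambda\tau,y,\lambda)$ solves (\ref{problem}) with $\Phi^*$ in place of $\Phi$, so its coefficients $u^*_{Ik}(\tau)$ obey the corresponding recursion. Induction on $k$ gives
\be
|u_{Ik}(\tau)|\leq u^*_{Ik}(\tau)\leq u^*_{Ik}(\tau_1)\,,\qquad0\leq\tau\leq\tau_1\,.
\ee
The series of $u^*(\lambda\tau_1,y,\lambda)$ converges for small $(y,\lambda)$, however large $\tau_1$ may be. Hence the series for $u$ converges on a complex neighbourhood of $(y,\lambda)=0$, uniformly for $\tau\in[0,\tau_1]$. For small $\lambda$ its sum and the spatial derivatives of the sum stay in the polydisc, and the sum satisfies the integrated form of (\ref{problem}). It is holomorphic in $(y,\lambda)$, and repeated differentiation of the equation shows that it is smooth in $\tau$.

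The coefficient of each power of $\lambda$ is determined uniquely by (\ref{problem}), so the solutions obtained about different base points agree where they overlap. Finitely many base points cover the closure of $\Sigma_0$ and a closed ball of parameters about $(B_*,c_*)$. There is thus a single $\lambda_0>0$ such that the solution exists on $[0,\tau_1]\times\Sigma_0$ for all $|\lambda|<\lambda_0$, and it is analytic in $(\lambda,B,c)$.

\end{document}
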